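\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\dk}{\Delta(K)}
\newcommand{\lm}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Env}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lip}{\mathcal{L}}
\DeclareMathOperator{\Cav}{Cav}
\DeclareMathOperator{\Dec}{Dec}
\newcommand{\cav}{(\Cav u)(\pi)}
\newcommand{\dec}{(\Dec u)(\pi)}
\newcommand{\decm}{(\Dec_m u)(\pi)}

\begin{document}

\title{Persuasion under Arbitrary Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
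A sender observes a changing state and commits to a policy for informing a receiver who acts in every period. Lehrer and Shaiderman showed that his long-run payoff is at most the static persuasion value at the stationary distribution. We find the sharp lower bound. Whatever the dynamics, the sender can publish the true trajectory in a secret position among simulated ones. We prove that the payoff of the best such decoy strategy, which is given by an explicit formula, equals the infimum of the long-run value over all finite ergodic chains with a given distribution of the payoff-relevant state. The same formula is the sharp lower bound on the value of zero-sum Markov chain games. We also solve the problem of a patient sender who does not know the dynamics and has only $m$ sample trajectories: he can guarantee no more than he gets by using them as decoys.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%
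\section{Introduction}
%%%%%%%%%%%%%%%%%%%

In a Bayesian persuasion problem, a sender who knows the state chooses what a receiver will learn before she acts. When they meet once, the solution is a formula. If $\pi$ is the prior and $u(q)$ is the sender's payoff when the receiver's belief is $q$, then the value is the concavification $\cav$ (Aumann and Maschler \cite{AM}, Kamenica and Gentzkow \cite{KG}).

When they meet repeatedly and the state moves, every signal also says something about later states. Lehrer and Shaiderman \cite{LS} proved that for an irreducible and aperiodic Markov chain a patient sender obtains at most the static value at the stationary distribution, and they characterized the case of equality. They then asked whether the shortfall can be quantified. Behind this lies a basic question about the theory. How much of the power to persuade is left once the state is allowed to evolve in an arbitrary way, and which policy secures it?

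We answer this question exactly, for every payoff function and every stationary distribution. The policy is simple. The sender simulates independent copies of the state process and places the true process among them, in a position drawn once and kept secret. In each period he publishes the current entries of all the trajectories. Since they are statistically identical, the receiver never learns which one is true, and her belief is a fixed weighted average of the current entries. We call this a \emph{decoy strategy}, and write $\dec$ for its payoff under the best weights. This number does not depend on the dynamics.

Our main theorem states that $\dec$ is the infimum of the asymptotic value over all finite irreducible and aperiodic chains in which the payoff-relevant state has distribution $\pi$. Thus a sender who knows the chain and solves his dynamic program does no better, in the worst case, than one who merely uses decoys. For continuous payoffs the asymptotic values fill the interval between $\dec$ and $\cav$, except possibly for its left endpoint. The unfavorable chains are the same for all payoff functions, and over any fixed number of periods they can be made to look as close to i.i.d.\ as one wishes.

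The formula has concrete consequences. In the prosecutor's problem of \cite{KG}, dynamics can cost the sender half of his payoff and no more. With three states they can cost him almost everything. If the state is normally distributed and the receiver reacts to its conditional mean, then the worst-case value is the static payoff of the best signal of the form ``state plus normal noise.''

The same formula solves two further problems. First, suppose that the sender does not know the law of the process but sees $m$ independent sample trajectories. We show that the most a patient sender can guarantee is the payoff from using these samples as decoys. In particular, without samples he can do no better than full disclosure or silence. Second, $\dec$ is the sharp lower bound on the value of the zero-sum Markov chain games of Renault \cite{Renault}. It is therefore the worst-case counterpart, for a moving state, of the Aumann--Maschler theorem.

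Apart from \cite{LS}, the closest work is that of P\k{e}ski and Toikka \cite{PT}. They characterize the limit value of an ergodic zero-sum Markov chain game, and determine when one transition matrix is better than another, on the same state space, in every game. Shaiderman \cite{Sh} studies the monotonicity and the rate of convergence of the discounted persuasion values. Optimal policies for special chains are found by Ely \cite{Ely}, by Renault, Solan and Vieille \cite{RSV}, and by Ashkenazi-Golan et al.\ \cite{AHNS}. We do not compute the value of each given chain. We determine the range of the value when the chain, including its number of states, is unrestricted. Fixing marginals and taking the worst joint law follows the approach of Carroll \cite{Carroll} to screening.

Several ingredients come from elsewhere. Hiding a trajectory among dummies is a known privacy device \cite{Kido}, and the one-period signal with a single published entry is the truth-or-noise signal of Lewis and Sappington \cite{LeSa}. Our space of weights is that of Kingman's paintbox \cite{Kingman}. For deterministic dynamics, invariant distributions of beliefs are Glasner's quasifactors \cite{Glasner}, and our unfavorable chains resemble Rudolph's systems with minimal self-joinings \cite{Rudolph}. We use no result from these works. The main content of this paper is the converse statement, that nothing guarantees more than decoys do.

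Section \ref{sec:model} sets up the model. Section \ref{sec:main} defines decoy strategies and states the main theorem. Section \ref{sec:more} treats unknown dynamics, zero-sum games and posterior means. Section \ref{sec:irrelevant} characterizes the outcomes that survive all dynamics. Section \ref{sec:proofs} contains the proofs.

%%%%%%%%%%%%%%%%%%%
\section{The Model}\label{sec:model}
%%%%%%%%%%%%%%%%%%%

Fix a set $K=\{1,\dots,k\}$ of payoff-relevant states and a distribution $\pi\in\dk$ with full support. We write $\delta_x$ for the point mass at $x$, $\|\cdot\|$ for the $\ell_1$-norm, and $[N]$ for $\{1,\dots,N\}$. The receiver's action in each period is determined by her belief $q\in\dk$, and gives the sender the expected payoff $u(q)$. Unless stated otherwise, $u$ is bounded and upper semicontinuous. This covers the continuous payoffs of \cite{LS}, and also receivers with finitely many actions who break ties in the sender's favor.

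An \emph{environment} is a triple $\Env=(\Omega,M,f)$. Here $M$ is an irreducible and aperiodic stochastic matrix on a finite set $\Omega$, and $f:\Omega\to K$ maps its stationary distribution $\pi_M$ to $\pi$. The chain $(Z_n)_{n\ge1}$ has transition matrix $M$ and initial distribution $\pi_M$. The payoff-relevant state is $X_n=f(Z_n)$.

At period $n$ the sender observes $Z_n$ and sends a signal $s_n$ from a standard Borel space. A \emph{strategy} $\sigma$ specifies $s_n$ as a measurable function of $Z_1,\dots,Z_n$ and of a private random seed that is independent of the chain. The receiver knows $\Env$ and $\sigma$ and observes only the signals, so her belief is $p_n=\Pr(X_n=\cdot\mid s_1,\dots,s_n)$. For a discount factor $\lm\in[0,1)$, set
\begin{equation}\label{eq:payoff}
\gamma_\lm(\sigma,\Env)=(1-\lm)\sum_{n\ge1}\lm^{n-1}\,\E\,u(p_n).
\end{equation}
The \emph{value} is $v_\lm(\Env)=\sup_\sigma\gamma_\lm(\sigma,\Env)$, and the \emph{asymptotic value} is $v_\infty(\Env)=\limsup_{\lm\to1}v_\lm(\Env)$. Since $\E\,p_n=\pi$, Jensen's inequality gives $v_\lm(\Env)\le\cav$.

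For continuous $u$ this is the game of \cite{LS} on the state space $\Omega$, with payoffs that depend on the state through $f$.\footnote{By the Bellman equation and Carath\'eodory's theorem, restricting the sender to $|\Omega|$ signals does not change the value. Numbered references to \cite{LS} are to its arXiv version of November 2021.} In that case the upper limit is a limit, and it does not depend on the initial distribution \cite[Theorem 1]{LS}.

\begin{example}\label{ex:judge}
There are two states, guilty and innocent, and the probability of guilt is $p$. The receiver convicts when her belief in guilt is at least $c$, where $p<c\le1$. The sender gets $1$ from a conviction and $0$ otherwise. The static value is $p/c$. It is obtained by accusing all the guilty and a fraction of the innocent. If states are correlated over time, repeating this signal need not work, since after some histories an accusation is no longer convincing.
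\end{example}

%%%%%%%%%%%%%%%%%%%
\section{The Main Theorem}\label{sec:main}
%%%%%%%%%%%%%%%%%%%

\subsection{Decoy Strategies.}
Let
\[
W=\Big\{w=(w_1,w_2,\dots):\ w_1\ge w_2\ge\dots\ge0,\ \sum_{i\ge1}w_i\le1\Big\},
\]
and for $w\in W$ put $w_0=1-\sum_{i\ge1}w_i$. Let $Y_1,Y_2,\dots$ be independent with law $\pi$. The \emph{paintbox} with weights $w$ is the random belief
\[
Q_w=w_0\pi+\sum_{i\ge1}w_i\,\delta_{Y_i}.
\]

\begin{definition}
The \emph{decoy value} of $u$ at $\pi$ is
\[
\dec=\max_{w\in W}\ \E\,u(Q_w).
\]
\end{definition}

The maximum is attained (Lemma \ref{lem:W}). The \emph{decoy strategy} $\sigma_w$ has one slot for each $i\ge1$ with $w_i>0$. At the outset the sender secretly draws an index $I\ge0$, with $\Pr(I=i)=w_i$. If $I\ge1$, he puts the true process in slot $I$. He fills all remaining slots with independent simulated copies of the process $(X_n)$. At period $n$ he publishes the $n$th entry of every slot.

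\begin{proposition}\label{prop:decoy}
Let $(X_n)$ be any process in which each $X_n$ has law $\pi$. Under $\sigma_w$, each $p_n$ has the law of $Q_w$.
\end{proposition}

Silence corresponds to $w_0=1$, and full disclosure to $w_1=1$. In Example \ref{ex:judge} with $p=0.3$ and $c=0.5$, these yield $0$ and $0.3$, while the static value is $0.6$. Two slots of equal weight yield $0.51$ under any dynamics.

\subsection{The Range of the Asymptotic Value.}

\begin{theorem}\label{thm:main}
For every $u$,
\[
\inf_{\Env}\,v_\infty(\Env)=\dec .
\]
More precisely:
\begin{itemize}
\item[(i)] $v_\lm(\Env)\ge\dec$ for every environment $\Env$ and every $\lm$.
\item[(ii)] There are environments $\Env_N$, depending only on $\pi$, such that $v_\infty(\Env_N)\to\dec$ for every $u$. For every $t$, the law of $(X_1,\dots,X_t)$ in $\Env_N$ converges to $\pi^{\otimes t}$.
\item[(iii)] If $u$ is continuous and $\dec<v\le\cav$, then $v=v_\infty(\Env)$ for some environment $\Env$.
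\end{itemize}
\end{theorem}

In $\Env_N$ the chain moves almost deterministically around a cycle of length $N$, whose points carry labels in $K$ drawn independently from $\pi$. Almost every choice of labels works. The sender may give the receiver any belief about the position on the cycle, and may tailor it to the labels. But the chain produces so little fresh uncertainty that he can seldom alter this belief, which is simply carried around the cycle. Its atoms then pass over labels that look independent, and its diffuse part averages to $\pi$. The result is a paintbox, whatever the sender intended.

\subsection{The Cost of Dynamics.}
By Theorem \ref{thm:main}, the following proposition describes the largest loss that dynamics can cause.

\begin{proposition}\label{prop:cost}
\leavevmode
\begin{itemize}
\item[(i)] In Example \ref{ex:judge}, $\dec\ge\frac12\cav$.
\item[(ii)] If in addition $p\le\frac12<c$, then $\dec=p$, the payoff from full disclosure. Hence the constant $\frac12$ is sharp.
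\item[(iii)] With three states, two actions and sender payoffs $0$ and $1$, the ratio $\dec/\cav$ can be arbitrarily small.
\end{itemize}
\end{proposition}

In Example \ref{ex:judge}, maximizing over the weights with $w_0=0$ is a problem of Cs\'oka \cite{Csoka}. For such weights the computation in (ii) is due to Fokkink, Meester and Pelekis \cite{FMP}.

%%%%%%%%%%%%%%%%%%%
\section{Additional Results: Unknown Dynamics, Zero-Sum Games and Posterior Means}\label{sec:more}
%%%%%%%%%%%%%%%%%%%

\subsection{A Sender Who Has Only Samples.}
To simulate decoys, the sender must know the law of the process. Suppose now that he knows only that this law $P$ belongs to $\mathcal P(\pi)$, the set of laws on $K^{\mathbb N}$ all of whose one-period marginals equal $\pi$. We do not require $P$ to be stationary. Besides the true process, he observes $m\ge0$ independent processes with law $P$, for instance from other markets.

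An \emph{$m$-sample strategy} specifies $s_n$ as a function of a private seed and of the first $n$ entries of these $m+1$ processes. It may not depend on $P$. The receiver knows $P$, and $\gamma_\lm(\sigma,P)$ is defined as in \eqref{eq:payoff}. The strategy $\sigma_w$ can be run with $m$ samples when $w$ belongs to
\[
W_m=\{w\in W:\ w_{m+1}=0\ \text{ or }\ w_1+\dots+w_{m+1}=1\}.
\]
Set $\decm=\max_{w\in W_m}\E\,u(Q_w)$.

\begin{theorem}\label{thm:samples}
For every $m\ge0$, with $\sigma$ ranging over $m$-sample strategies,
\[
\lim_{\lm\to1}\ \sup_\sigma\ \inf_{P\in\mathcal P(\pi)}\gamma_\lm(\sigma,P)=\decm .
\]
A decoy strategy obtains $\decm$ for every $P$ and every $\lm$.
\end{theorem}

For $m=0$ the right-hand side is $\max\{u(\pi),\sum_x\pi(x)u(\delta_x)\}$. At the other extreme, knowing $P$ is worth little more, in the worst case, than having many samples. Indeed, if $u$ is $L$-Lipschitz, then
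\begin{equation}\label{eq:rate}
0\le\dec-\decm\le L\sqrt{k/(m+1)} .
\end{equation}

\subsection{Zero-Sum Games.}
Let $G^1,\dots,G^k$ be payoff matrices of the same size. In each period Player 1 observes $Z_n$, the players simultaneously choose actions $i_n$ and $j_n$, and Player 2 pays $G^{X_n}(i_n,j_n)$. The actions are announced, and Player 2 observes nothing else. Let $V_\lm(\Env)$ be the discounted value, and let $V_\infty(\Env)$ be its limit, which exists by \cite{Renault}. Let $u(q)$ be the value of the matrix game $\sum_xq(x)G^x$. If the state were drawn once from $\pi$ and never changed, the limit value would be $\cav$ \cite{AM}.

\begin{theorem}\label{thm:zero}
For every $\Env$ and $\lm$ we have $V_\lm(\Env)\ge\dec$. For the environments of Theorem \ref{thm:main}, $V_\infty(\Env_N)\to\dec$.
\end{theorem}

\subsection{Posterior Means.}
With a continuum of states, the worst case already arises when the payoff-relevant state is itself a Markov chain. Let $\nu$ be an atomless distribution on $\R$ with mean $0$, and let $\phi:\R\to\R$ be bounded and Lipschitz. For a Markov kernel $\mathsf M$ that preserves $\nu$, let the sender observe the stationary chain $(\xi_n)$ and receive $\phi(\E[\xi_n\mid s_1,\dots,s_n])$ at period $n$. Define $v_\lm(\mathsf M)$ and $v_\infty(\mathsf M)$ as before.

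\begin{theorem}\label{thm:means}
If $\zeta_1,\zeta_2,\dots$ are independent with law $\nu$, then
\[
\inf_{\mathsf M}v_\infty(\mathsf M)=\sup_{w\in W}\E\,\phi\Big(\sum_{i\ge1}w_i\zeta_i\Big).
\]
If $\nu$ is standard normal, this equals $\max_{0\le\beta\le1}\E\,\phi(\beta\zeta_1)$.
\end{theorem}

The laws of $\beta\zeta_1$ are the distributions of the posterior mean produced, in one period, by adding normal noise to the state. Such signals are often assumed for tractability. By Theorem \ref{thm:means}, the assumption yields exactly the payoff that can be secured under all dynamics.

%%%%%%%%%%%%%%%%%%%
\section{When the Dynamics Do Not Matter: Paintboxes}\label{sec:irrelevant}
%%%%%%%%%%%%%%%%%%%

Lehrer and Shaiderman \cite[Theorem 6]{LS} found that the chains which attain the static value for all payoff functions are the homotheties. We now exchange the roles of the chain and the payoff function.

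Call a distribution $\mu$ over $\dk$ \emph{attainable} in $\Env$ if, under some strategy, the average of the laws of $p_1,\dots,p_T$ converges weakly to $\mu$ as $T\to\infty$. Fix an affine function $\ell\ge u$ with $\ell(\pi)=\cav$, and let $A=\{q:u(q)=\ell(q)\}$.

\begin{theorem}\label{thm:char}
\leavevmode
\begin{itemize}
\item[(i)] A distribution of beliefs is attainable in every environment if and only if it is a mixture of laws of paintboxes.
\item[(ii)] $v_\infty(\Env)=\cav$ for every $\Env$ if and only if there is $w\in W$ such that $Q_w\in A$ almost surely.
\end{itemize}
\end{theorem}

In one period, every distribution of beliefs with mean $\pi$ is feasible. Part (i) is what remains of this splitting lemma under arbitrary dynamics.

%%%%%%%%%%%%%%%%%%%
\section{Proofs}\label{sec:proofs}
%%%%%%%%%%%%%%%%%%%

Write $F_u(w)=\E\,u(Q_w)$. For $q\in\Delta([N])$, write $F_u(q)=\E\,u(\sum_zq(z)\delta_{Y_z})$. This is the value of $F_u$ at the decreasing rearrangement of $q$, so $F_u(q)\le\dec$. Let $\Lip$ be the set of $1$-Lipschitz functions from $\dk$ to $[-1,1]$.

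Since $\|\cdot\|\le\sqrt k\,\|\cdot\|_2$, and the vectors $\delta_{Y_i}-\pi$ are independent and centered with $\E\|\delta_{Y_i}-\pi\|_2^2\le1$, every summable real sequence $(b_i)$ satisfies
\begin{equation}\label{eq:var}
\E\,\Big\|\sum_ib_i(\delta_{Y_i}-\pi)\Big\|\le\Big(k\sum_ib_i^2\Big)^{1/2}.
\end{equation}
The same holds with any distribution on $K$ in place of $\pi$. Deleting the weights $w_{m+1},w_{m+2},\dots$ and using $\sum_{i>m}w_i^2\le w_{m+1}\le1/(m+1)$ gives \eqref{eq:rate}.

\begin{lemma}\label{lem:W}
In the $\ell_2$-metric, $W$ and $W_m$ are compact, the law of $Q_w$ is weakly continuous in $w$, and $F_u$ is upper semicontinuous. If bounded upper semicontinuous functions $u_j$ decrease to $u$, then $\max_CF_{u_j}$ decreases to $\max_CF_u$ for every nonempty closed $C\subseteq W$.
\end{lemma}

\begin{proof}
The sets $W$ and $W_m$ are closed, and $0\le w_i\le1/i$ on $W$, so they are compact. Continuity follows from \eqref{eq:var}, because $Q_w=\pi+\sum_{i\ge1}w_i(\delta_{Y_i}-\pi)$. Hence $F_u$ is upper semicontinuous. Let $w^j$ maximize $F_{u_j}$ on $C$, and pass to a subsequence converging to $w$. For each $i$,
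\[
\lim_j\max_CF_{u_j}\le\limsup_jF_{u_i}(w^j)\le F_{u_i}(w).
\]
The right-hand side decreases to $F_u(w)\le\max_CF_u$. The reverse inequality follows from $u_j\ge u$.
\end{proof}

Every $u$ is the decreasing limit of the Lipschitz functions $u_j(q)=\max_{q'}\{u(q')-j\|q-q'\|\}$. By Lemma \ref{lem:W} and scaling, it suffices to prove the upper bounds in Theorems \ref{thm:main}(ii) and \ref{thm:samples} for $u\in\Lip$.

\begin{proof}[Proof of Proposition \ref{prop:decoy}]
Let $X^i$ be the process in slot $i$. Given any value of $I$, the processes $X^i$ are independent copies of $X$. Therefore $I$ is independent of the family $(X^i)_i$. Given $I=0$, the true process is also independent of this family. Hence
\[
\Pr\big(X_n=\cdot\mid(X^i)_i\big)=w_0\pi+\sum_{i:\,i\ge1,\,w_i>0}w_i\delta_{X^i_n}.
\]
All signals are functions of $(X^i)_i$, and the right-hand side is a function of $s_n$. So it equals $p_n$, and it has the law of $Q_w$.
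\end{proof}

We turn to the upper bounds. For large $N$ put $D=\lceil(\log N)^2\rceil$. An \emph{array} is a sequence $g=(g_n)_{n\ge1}$ of maps $g_n:[N]\to K$. Its \emph{row} $z$ is the trajectory $(g_n(z))_n$. For $q\in\Delta([N])$ write $g_n(q)=\sum_zq(z)\delta_{g_n(z)}$.

We call $g$ \emph{$(t,\eps)$-regular} if, for every $n\le N$ and all distinct $z_1,\dots,z_t$, the empirical distribution of
\[
\big(g_{n+j}(z_1),\dots,g_{n+j}(z_t)\big),\qquad0\le j<D,
\]
is within $\ell_1$-distance $\eps$ of $\pi^{\otimes t}$. We also set
\[
\rho(g)=\sup\Big|\frac1D\sum_{j=0}^{D-1}u\big(g_{n+j}(q)\big)-F_u(q)\Big|,
\]
where the supremum is over $u\in\Lip$, $n\le N$ and $q\in\Delta([N])$.

We use two kinds of random arrays. In an \emph{independent array}, all entries are independent with law $\pi$. In a \emph{cyclic array}, $[N]$ is identified with $\Z_N$ and $g_n(z)=h(z+n)$, where the labels $h(z)$ are independent with law $\pi$.

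\begin{lemma}\label{lem:regular}
Fix $t$ and $\eps$, and let $N\ge\max\{t,D\}$.
\begin{itemize}
\item[(i)] A random array of either kind fails to be $(t,\eps)$-regular with probability at most $2k^tN^{t+1}\exp\big(-2\eps^2D/(k^{2t}t^3)\big)$. This bound is summable in $N$.
\item[(ii)] If $g$ is $(t,\eps)$-regular, then $\rho(g)\le\eps+2\sqrt{k/t}$.
\end{itemize}
In particular, $\E\,\rho(g)\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
(i) Fix $n$, distinct $z_1,\dots,z_t$, and a word in $K^t$. The expected empirical frequency of this word is its $\pi^{\otimes t}$-probability. The frequency depends on at most $tD$ independent labels. Changing one label affects at most $t$ of the $D$ terms, and so moves the frequency by at most $t/D$. By the bounded differences inequality \cite{McD}, a deviation larger than $\eps/k^t$ has probability at most $2\exp(-2\eps^2D/(k^{2t}t^3))$. Now sum over all choices.

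(ii) We use the sampling argument familiar from \cite{Althofer}. Let $\hat q$ be the empirical distribution of $t$ independent draws from $q$. By \eqref{eq:var}, every map $h:[N]\to K$ satisfies $\E\|h(\hat q)-h(q)\|\le\sqrt{k/t}$. Applying this to each $g_{n+j}$, and to each realization of the map $z\mapsto Y_z$, gives
\[
\big|u(g_{n+j}(q))-\E\,u(g_{n+j}(\hat q))\big|\le\sqrt{k/t},\qquad
\big|F_u(q)-\E F_u(\hat q)\big|\le\sqrt{k/t}.
\]
Each realization of $\hat q$ is supported within a set of $t$ distinct rows. Thus $u(g_{n+j}(\hat q))$ is a fixed $[-1,1]$-valued function of the entries of these rows at time $n+j$, and the $\pi^{\otimes t}$-mean of this function is $F_u(\hat q)$. By regularity, its average over $j$ is within $\eps$ of $F_u(\hat q)$. This proves (ii). The last claim follows since $\rho\le2$.
\end{proof}

The next lemma shows that any way of releasing information about a row produces paintboxes on average. Its first part is the standard entropy bound on the variation of a martingale of beliefs (see \cite{Neyman}).

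\begin{lemma}\label{lem:key}
Let $g$ be a fixed array, let $R$ be a random element of $[N]$, let $(\G_n)_{n\ge1}$ be any filtration, and put $q_n=\Pr(R=\cdot\mid\G_n)$. Let $a_1\ge a_2\ge\dots\ge0$ sum to $1$, with $a_n=0$ for $n>N$. Then, for all $j\ge0$ and $u\in\Lip$,
\begin{gather}
\sum_na_n\E\|q_{n+j}-q_n\|\le\sqrt{2a_1j\log N},\label{eq:slow}\\
\sum_na_n\E\big[u(g_n(q_n))-F_u(q_n)\big]\le\rho(g)+\sqrt{2a_1D\log N}+2a_1D.\label{eq:key}
\end{gather}
\end{lemma}

\begin{proof}
The expected entropy $H_n$ of $q_n$ is non-increasing and lies in $[0,\log N]$. As $(q_n)$ is a martingale, the expected relative entropy of $q_{n+j}$ with respect to $q_n$ is $H_n-H_{n+j}$. Pinsker's inequality gives
\[
\sum_na_n\E\|q_{n+j}-q_n\|^2\le2a_1\sum_n(H_n-H_{n+j})\le2a_1j\log N,
\]
and \eqref{eq:slow} follows by the Cauchy--Schwarz inequality.

Put $a_n=0$ for $n\le0$. By monotonicity, $\sum_n|a_n-a_{n-j}|\le2a_1j$. Hence
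\begin{align*}
\sum_na_n\E\,u(g_n(q_n))
&\le\sum_na_n\E\,u(g_{n+j}(q_{n+j}))+2a_1j\\
&\le\sum_na_n\E\,u(g_{n+j}(q_n))+\sqrt{2a_1j\log N}+2a_1j,
\end{align*}
where the second line uses \eqref{eq:slow} and the fact that $q\mapsto u(g_{n+j}(q))$ is $1$-Lipschitz. Average over $0\le j<D$, and apply the definition of $\rho(g)$ to each realization of $q_n$.
\end{proof}

We now construct $\Env_N$. Draw the labels $h=h_N$ of a cyclic array for every large $N$. By Lemma \ref{lem:regular} and the Borel--Cantelli lemma, almost surely, for every $t$ and $\eps$ the array is $(t,\eps)$-regular for all large $N$. Fix such labels. Then $\rho(g)\to0$. Averaging the regularity condition over the tuples $(z+1,\dots,z+t)$ shows that, for a uniform $z\in\Z_N$,
\begin{equation}\label{eq:local}
\text{the law of }\big(h(z+1),\dots,h(z+t)\big)\text{ converges to }\pi^{\otimes t}.
\end{equation}
In particular, the law $\hat\pi$ of $h(z)$ converges to $\pi$.

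A maximal coupling of $\hat\pi$ and $\pi$ yields a stochastic matrix $\kappa$ on $K$ that maps $\hat\pi$ to $\pi$, and changes a $\hat\pi$-distributed input with probability $\frac12\|\hat\pi-\pi\|$. We call $\kappa$ a \emph{correction} of $\hat\pi$. Let $(\Phi_n)$ be the stationary chain on $\Z_N$ that moves from $z$ to $z+1$ with probability $1-1/N$, and otherwise stays at $z$. Given $(\Phi_n)$, draw the states $X_n$ independently from $\kappa(h(\Phi_n),\cdot)$. Then $Z_n=(\Phi_n,X_n)$ is a stationary, irreducible and aperiodic chain on $\{(z,x):\kappa(h(z),x)>0\}$, and $X_n$ has law $\pi$. This is $\Env_N$.

\begin{lemma}\label{lem:env}
There are $\eps_N\to0$ and $\lm_N<1$ with the following property. In $\Env_N$, let $(\G_n)$ be any filtration, on any extension of the probability space. Put $p_n=\Pr(X_n=\cdot\mid\G_n)$ and $p_n^+=\Pr(X_n=\cdot\mid\G_{n+1})$. Then, for all $u\in\Lip$ and $\lm\ge\lm_N$,
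\[
(1-\lm)\sum_{n\ge1}\lm^{n-1}\,\E\big[u(p_n)+\|p_n^+-p_n\|\big]\le\dec+\eps_N .
\]
\end{lemma}

\begin{proof}
Let $T=D^2$, which is at most $N$ for large $N$, and let $\lm_N=2^{-1/T}$. Put
\begin{equation}\label{eq:weights}
a_n=\frac{(1-\lm)\lm^{n-1}}{1-\lm^T}\quad(n\le T),\qquad a_n=0\quad(n>T).
\end{equation}
Then $a_1\le2/T$. The discounted sum is a convex combination of the $a$-weighted sums over consecutive blocks of $T$ periods. It therefore suffices to bound one block, say the periods $b+1,\dots,b+T$.

Let $R=\Phi_{b+1}-1$ and $q_n=\Pr(R=\cdot\mid\G_{b+n})$. For $n\le T$,
\[
\Pr\big(X_{b+n}\ne g_n(R)\big)\le\eta:=T/N+\tfrac12\|\hat\pi-\pi\|.
\]
Conditional expectation contracts the $L^1$-norm. Hence both $\E\|p_{b+n}-g_n(q_n)\|$ and $\E\|p^+_{b+n}-g_n(q_{n+1})\|$ are at most $2\eta$. Apply \eqref{eq:key}, then \eqref{eq:slow} with $j=1$, and use $F_u(q_n)\le\dec$. The weighted sum over the block exceeds $\dec$ by at most
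\[
\eps_N:=6\eta+\rho(g)+2\sqrt{\frac{\log N}{D}}+\frac4D+2\sqrt{\frac{\log N}{T}},
\]
and every term tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from Proposition \ref{prop:decoy}. For (ii), apply Lemma \ref{lem:env} to the filtration generated by the signals. This gives $v_\infty(\Env_N)\le\dec+\eps_N$ for $u\in\Lip$, which suffices. The claim about $(X_1,\dots,X_t)$ follows from \eqref{eq:local}, since the probability of a pause or a correction within $t$ periods tends to $0$.

For (iii) we may assume $u\ge0$. Choose $\Env=(\Omega,M,f)$ with $v_\infty(\Env)<v$. Let $\Pi$ be the matrix all of whose rows are $\pi_M$, and let $M_\alpha=(1-\alpha)M+\alpha\Pi$ for $\alpha\in[0,1]$. Each $(\Omega,M_\alpha,f)$ is an environment. At $\alpha=1$ the states are independent, and the value is $\cav$. So it suffices to show that the asymptotic value $v_\infty(\alpha)$ is continuous in $\alpha$.

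Let $v_T(\alpha)$ be the maximal expected average payoff over $T$ periods. It is obtained by $T$ steps of the Bellman recursion. The operator $\Cav$ preserves continuity on a simplex and is nonexpansive in the supremum norm, so $v_T(\alpha)$ is continuous. By \cite[Proposition 4, Lemmas 2 and 3]{LS}, $Tv_T$ is subadditive and $v_\infty=\lim_Tv_T=\inf_Tv_T$.

Given $\eps>0$, choose $d$ such that every row of $M^d$ is at least $(1-\eps)\pi_M$. The same then holds for $M_\alpha^d$, which is a convex combination of $M^d$ and $\Pi$. After $d$ silent periods, the sender can therefore split the belief about the chain so that it equals $\pi_M$ with probability $1-\eps$. He can then play optimally for $T$ periods, and repeat. Thus
\[
(1-\eps)\frac{T}{T+d}\,v_T(\alpha)\le v_\infty(\alpha)\le v_T(\alpha).
\]
Hence $v_T\to v_\infty$ uniformly in $\alpha$, and $v_\infty$ is continuous.
\end{proof}

The proof of Theorem \ref{thm:samples} needs two more lemmas. The first is routine.

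\begin{lemma}\label{lem:couple}
Let $X$ and $X'$ take values in $K$, and suppose that $\Pr\big((X,S)\ne(X',S')\big)\le\eta$. Then, for $u\in\Lip$,
\[
\big|\E\,u(\Pr(X=\cdot\mid S))-\E\,u(\Pr(X'=\cdot\mid S'))\big|\le6\eta.
\]
\end{lemma}

\begin{proof}
The function $U(y)=\|y\|\,u(y/\|y\|)$, with $U(0)=0$, is $3$-Lipschitz on $\R^k_+$. Let $y(s),y'(s)\in\R^k_+$ be the densities of the two joint laws with respect to a common measure on signals. The two expectations are $\int U(y)$ and $\int U(y')$, and $\int\|y-y'\|\le2\eta$.
\end{proof}

The second lemma is the heart of the proof. If the process is a random row of an array, the sender might try to use as decoys rows that he has never seen, by disclosing just enough to leave a few of them plausible. The lemma says that a given rule achieves this for only a bounded number of dyadic scales of $N$.

\begin{lemma}\label{lem:thin}
Consider the following experiment for each $N\ge m+1$. Draw an independent array $g$ with $N$ rows. Independently, draw a uniform tuple $(R_0,\dots,R_m)$ of distinct elements of $[N]$. Let $S$ be a measurable function, the same for every $N$, of the trajectories in rows $R_0,\dots,R_m$ and of an independent seed. Put
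\[
q=\Pr(R_0=\cdot\mid g,S),\qquad e(N)=\E\sum_{z\notin\{R_0,\dots,R_m\}}q(z)^2 .
\]
\begin{itemize}
\item[(i)] If $2^J\ge m+1$, then $\sum_{j=J+1}^{2J}e(2^j)\le2$.
\item[(ii)] For $u\in\Lip$ and $\theta>0$,
\[
\E F_u(q)\le\decm+\sqrt{k\theta}+2e(N)/\theta^2.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) We realize all the experiments on one probability space. Take an independent array $g$ with $2^{2J}$ rows, and an independent uniform permutation $\tau$ of $[2^{2J}]$. Put $R_i=\tau(i+1)$, and generate $S$ from these rows. For $J\le j\le2J$ let $B_j=\{\tau(1),\dots,\tau(2^j)\}$, and let $\mathcal H_j$ be generated by $g$, $S$ and the unordered sets $B_j,\dots,B_{2J}$. Put $q^j=\Pr(R_0=\cdot\mid\mathcal H_j)$.

Given $B_j,\dots,B_{2J}$, the tuple $(R_0,\dots,R_m)$ is uniform among the tuples of distinct elements of $B_j$. The rows outside $B_j$ are independent of this tuple, of the rows in $B_j$ and of the seed. Hence $q^j$ is supported on $B_j$, and it is the posterior in a copy of the experiment with $N=2^j$.

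As $j$ decreases, $\mathcal H_j$ increases, so $(q^j)$ is a martingale. Its increments are orthogonal, and therefore
\begin{equation}\label{eq:orth}
\sum_{j=J+1}^{2J}\E\|q^{j-1}-q^j\|_2^2\le\E\|q^J\|_2^2\le1 .
\end{equation}
Given $\mathcal H_j$ and $(R_0,\dots,R_m)$, the set $B_{j-1}$ is uniform among the subsets of $B_j$ of size $2^{j-1}$ that contain $R_0,\dots,R_m$. Any other $z\in B_j$ is left out with probability $2^{j-1}/(2^j-m-1)\ge\frac12$, and in that event $q^{j-1}(z)=0$. So the $j$th term in \eqref{eq:orth} is at least $\frac12e(2^j)$.

(ii) Let $C=\{z:q(z)\ge\theta\}$. By Markov's inequality,
\begin{equation}\label{eq:false}
\Pr\big(C\not\subseteq\{R_0,\dots,R_m\}\big)\le e(N)/\theta^2 .
\end{equation}
If $|C|\le m$, the numbers $(q(z))_{z\in C}$, in decreasing order, form an element $w$ of $W_m$. Since $\sum_{z\notin C}q(z)^2\le\theta$, inequality \eqref{eq:var} gives $F_u(q)\le F_u(w)+\sqrt{k\theta}$.

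If $|C|\ge m+1$, let $C'$ consist of the $m+1$ smallest indices in $C$. Moving all the mass of $q$ outside $C'$ to one point of $C'$ gives, after rearrangement, an element of $W_m$. Hence $F_u(q)\le\decm+2(1-q(C'))$. The sets $C$ and $C'$ are determined by $(g,S)$, so
\[
\E\big[\mathbf 1_{\{|C|\ge m+1\}}(1-q(C'))\big]=\Pr\big(|C|\ge m+1,\ R_0\notin C'\big).
\]
If $|C|\ge m+1$ and $C\subseteq\{R_0,\dots,R_m\}$, then $C'=\{R_0,\dots,R_m\}$, which contains $R_0$. So the last probability is bounded by \eqref{eq:false}. Combining the two cases proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:samples}]
If $w\in W_m$, then at most $m$ slots of $\sigma_w$ need copies, and the samples provide them. Proposition \ref{prop:decoy} gives the lower bound.

For the upper bound, fix $u\in\Lip$ and an $m$-sample strategy $\sigma$. Below, $o(1)$ denotes a quantity that tends to $0$ as $\lm\to1$, uniformly in $\sigma$ and in the choice of $N$. Let
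\[
T=\lceil(1-\lm)^{-2}\rceil,\qquad J=\lceil3\log_2T\rceil,\qquad N\in\{2^{J+1},\dots,2^{2J}\},
\]
so that $T^3\le N\le4T^6$. Define $a_n$ by \eqref{eq:weights}. Since $\lm^T\to0$, replacing the discount weights by $(a_n)$ changes any payoff by $o(1)$. Also $a_1D\log N=o(1)$.

Let $g$ be an independent array with $N$ rows. Let $\hat\pi_n$ be the empirical distribution of $(g_n(z))_{z\in[N]}$, and let $\kappa_n$ be a correction of $\hat\pi_n$. Define a law $P_g$ as follows: choose $R$ uniformly from $[N]$, and then draw the states $X_n$ independently from $\kappa_n(g_n(R),\cdot)$. For every realization of $g$ we have $P_g\in\mathcal P(\pi)$.

We compare play under $P_g$ with an \emph{ideal} play. In it, the true process and the $m$ samples are the uncorrected rows $R_0,\dots,R_m$, drawn uniformly without replacement. For fixed $g$, the two plays can be coupled so that they agree during the first $T$ periods, except with probability
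\[
\eta(g)\le\frac{(m+1)^2}{N}+(m+1)\sum_{n\le T}\|\hat\pi_n-\pi\|.
\]
By \eqref{eq:var}, $\E\,\eta(g)\le(m+1)^2/N+(m+1)T\sqrt{k/N}=o(1)$.

In the ideal play, put $q_n=\Pr(R_0=\cdot\mid g,s_1,\dots,s_n)$. The receiver's belief about the current state is $g_n(q_n)$. Apply Lemmas \ref{lem:couple} and \ref{lem:key} for each fixed $g$, take expectations, and use $\E\,\rho(g)=o(1)$. We obtain
\begin{equation}\label{eq:ideal}
\inf_{P\in\mathcal P(\pi)}\gamma_\lm(\sigma,P)\le\sum_{n\le T}a_n\E F_u(q_n)+o(1).
\end{equation}
For each $n$, the ideal play is an instance of Lemma \ref{lem:thin} with $S=(s_1,\dots,s_n)$. The function that produces $S$ does not depend on $N$, because $\sigma$ does not depend on $P$. Average \eqref{eq:ideal} over the $J$ values of $N$, and apply both parts of Lemma \ref{lem:thin} for each $n$. This gives
\[
\inf_{P\in\mathcal P(\pi)}\gamma_\lm(\sigma,P)\le\decm+\sqrt{k\theta}+\frac{4}{J\theta^2}+o(1).
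\]
Take the supremum over $\sigma$, let $\lm\to1$, and then let $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Scale the payoffs to lie in $[-1,1]$, so that $u\in\Lip$. Let Player 1 run $\sigma_w$ privately. At period $n$ he computes the resulting belief $p_n$, and plays an optimal mixed action of $\sum_xp_n(x)G^x$, chosen measurably. Fix any strategy of Player 2. All actions up to period $n$ are functions of $s_1,\dots,s_n$ and of independent randomizations. So, given $s_1,\dots,s_n$, the variables $X_n$, $i_n$ and $j_n$ are independent, and the expected stage payoff is at least $u(p_n)$. Proposition \ref{prop:decoy} gives $V_\lm(\Env)\ge\dec$.

For the upper bound we use the reply of \cite{AM}. Fix a strategy of Player 1 in $\Env_N$. Let $\G_n$ be generated by the actions before period $n$, and define $p_n$ and $p_n^+$ as in Lemma \ref{lem:env}. Inductively, let Player 2 play at period $n$ an optimal mixed action of $\sum_xp_n(x)G^x$. The actions $i_n$ and $j_n$ are $\G_{n+1}$-measurable, and they are independent given $\G_n$. Hence
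\[
\E\,G^{X_n}(i_n,j_n)=\E\sum_xp_n^+(x)G^x(i_n,j_n)\le\E\big[u(p_n)+\|p_n^+-p_n\|\big].
\]
By Lemma \ref{lem:env}, $V_\lm(\Env_N)\le\dec+\eps_N$ for $\lm\ge\lm_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:means}]
The proof of Proposition \ref{prop:decoy} does not use the finiteness of $K$. It shows that under $\sigma_w$ the posterior mean has the law of $\sum_{i\ge1}w_i\zeta_i$. This gives the lower bound.

Assume that $\phi$ is $1$-Lipschitz, and let $\eps>0$. Choose a finite partition $(C_x)_{x\in K}$ of $\R$ into sets of positive measure, with conditional means $y_x$, such that $\sum_x\int_{C_x}|\xi-y_x|\,d\nu(\xi)\le\eps$. Put $\pi(x)=\nu(C_x)$ and $u(q)=\phi(\sum_xq(x)y_x)$. Then $F_u(w)\le\E\,\phi(\sum_iw_i\zeta_i)+\eps$ for every $w$.

By Theorem \ref{thm:main}, some $\Env=(\Omega,M,f)$ has $v_\infty(\Env)\le\dec+\eps$. As $\nu$ is atomless, each $C_x$ can be divided into sets $C'_\omega$, for $\omega\in f^{-1}(x)$, with $\nu(C'_\omega)=\pi_M(\omega)$. For $\xi\in C'_\omega$ set
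\[
\mathsf M(\xi,\cdot)=\sum_{\omega'}M(\omega,\omega')\,\nu(\,\cdot\mid C'_{\omega'}).
\]
This kernel preserves $\nu$. Its chain is obtained from $(Z_n)$ by independent draws within the cells, and these draws can be made part of the sender's seed. Since $\E|\xi_n-y_{X_n}|\le\eps$, we get $v_\lm(\mathsf M)\le v_\lm(\Env)+\eps$. Letting $\eps\to0$ proves the formula.

If $\nu$ is standard normal, then $\sum_iw_i\zeta_i$ is normal with variance $\sum_iw_i^2$, which ranges over $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
(i) To attain a mixture, the sender draws $w$, announces it, and plays $\sigma_w$. Conversely, by Lemma \ref{lem:W} the mixtures form a weakly compact convex set. If $\mu$ lies outside this set, then some continuous $u$ satisfies $\int u\,d\mu>\dec$. Ces\`aro convergence of a bounded sequence implies Abel convergence. So $v_\infty(\Env)\ge\int u\,d\mu$ whenever $\mu$ is attainable in $\Env$. By Theorem \ref{thm:main}, $\mu$ is not attainable in $\Env_N$ for large $N$.

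(ii) By Theorem \ref{thm:main}, the first condition is equivalent to $\dec=\cav$. Since $\E\,Q_w=\pi$, we have $\cav-F_u(w)=\E(\ell-u)(Q_w)$. This vanishes exactly when $Q_w\in A$ almost surely.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cost}]
(i) Take $d=\lfloor1/c\rfloor$ slots of weight $1/d\ge c$. One guilty entry suffices for a conviction. By concavity in $p$, and since $c>1/(d+1)$, the payoff is
\[
1-(1-p)^d\ge\frac pc\big(1-(1-c)^d\big)\ge\frac pc\Big(1-\Big(\frac d{d+1}\Big)^d\Big)\ge\frac p{2c}.
\]

(ii) We use Katona's circle argument \cite{Katona}. Let $U_1,U_2,\dots$ be independent uniform points of $\R/\Z$, and put
\[
Q(y)=w_0p+\sum_{i\ge1}w_i\mathbf 1_{\{U_i\in[y,y+p)\}}.
\]
Each $Q(y)$ is distributed as the probability of guilt under $Q_w$. If $y$ and $y'$ are at distance at least $p$, their arcs are disjoint, and $Q(y)+Q(y')\le2pw_0+1-w_0\le1<2c$. So any two points of the set $\{y:Q(y)\ge c\}$ are at distance less than $p$. If this set contains a point $y_0$, then it lies in $(y_0-p,y_0+p)$, and for each $0<x<p$ it contains at most one of $y_0+x-p$ and $y_0+x$. Its measure is therefore at most $p$. By Fubini's theorem $F_u(w)\le p$, and full disclosure gives equality. The ratio to the static value is $c$, which can be arbitrarily close to $\frac12$.

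(iii) Let $0<c<1$ and $\pi=(\frac12,\frac{1-c}2,\frac c2)$. The receiver accepts or rejects. Rejecting pays her $0$, and accepting pays her $-j$, $-c$ and $1-c$ in the three states. Let $u_j$ be the indicator of the beliefs at which accepting is optimal. Disclosing only whether the state is $1$ shows that $(\Cav u_j)(\pi)\ge\frac12$.

As $j\to\infty$, $u_j$ decreases to the indicator $u$ of $\{q(1)=0,\ q(3)\ge c\}$. If $w_0>0$, or if there are infinitely many slots, then $F_u(w)=0$. With $d$ slots, acceptance requires that some entry be $3$ and that none be $1$. This has probability at most $d\cdot\frac c2\cdot2^{-(d-1)}\le\frac c2$. By Lemma \ref{lem:W}, $\lim_j(\Dec u_j)(\pi)\le c/2$, and $c$ is arbitrary.
\end{proof}

\end{document}
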